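\documentclass[aps,prd,onecolumn,showpacs,amsmath,amssymb]{revtex4-1}
\newcommand{\bE}{\mathbf E}
\newcommand{\bB}{\mathbf B}
\newcommand{\bF}{\mathbf F}
\newcommand{\bu}{\mathbf u}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\II}{\mathrm{II}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Analog gravity in non-linear media:
the constitutive laws that admit effective metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Within geometrical optics we determine the lossless non-linear media in which
light follows effective Lorentzian metrics for every value of the external
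field. No symmetry is assumed, and the response may depend on both the electric
and the magnetic field. The media with a single metric form a 25-parameter
family whose Lagrangians solve a quadratic equation. Those without second-order
susceptibility are of Maxwell or Born--Infeld form. The media with two metrics
are locally envelopes of single-metric media: either of an arbitrary
one-parameter family, or of a two-parameter family obeying a first-order system.
The isotropic media and the dielectrics of constant permeability are listed
explicitly.
\end{abstract}
\pacs{04.20.-q, 03.50.De, 42.65.-k}
\maketitle

\section{Introduction}

In general relativity light travels along the null geodesics of a curved metric.
Analog models reproduce this behavior with waves in other systems \cite{BLV}.
The optical ones go back to Gordon's metric for a linear dielectric
\cite{Gordon}. For a non-linear Lagrangian depending on the two Lorentz
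invariants of the field, each polarization has its own metric
\cite{Boillat,Plebanski,Novello,OR}. The Lorentz-invariant Lagrangians for which
the two metrics agree were studied by Boillat and Pleba\'nski, and Russo and
Townsend completed the list \cite{RT}; see also Refs.~\cite{MRT,GB}.

A material medium is not Lorentz invariant, and its quartic dispersion relation
usually defines no metric at all. De Lorenci and Klippert \cite{DK} showed that
two metrics do exist when the permeability is constant and $\mathbf D$ is a
field-dependent multiple of $\bE$. Anisotropic and magnetoelectric cases were
examined later \cite{DKT,BBGS}. Visser, Barcel\'o and Liberati \cite{VBL} asked
when a general Lagrangian leads to two metrics, and gave a sufficient algebraic
condition. For \emph{linear} lossless media the answer is known: Favaro and
Bergamin \cite{FB} found those with one light cone, and Dahl \cite{Dahl} those
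with two. In a non-linear medium their conditions must hold at every field
value. They then become an overdetermined system of differential equations in
six variables. To our knowledge this system has not been solved without a
symmetry assumption or an ansatz.

This work treats it for an arbitrary Lagrangian $L(\bE,\bB)$.
Theorem~\ref{one} gives all media with one metric in closed form, and so removes
the hypothesis of Lorentz invariance from the classification of Ref.~\cite{RT}.
Theorem~\ref{two} shows that every medium with two metrics is an envelope of
these, of one of two types. The first type contains 24 free functions of one
variable, where the lossless media of Ref.~\cite{DK} contain one. The second
type is reduced to a first-order system in two variables. Theorem~\ref{iso}
gives all isotropic solutions explicitly.

Our main tool is adapted from Lie sphere geometry \cite{Cecil}. In that language
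Theorem~\ref{one} is a counterpart, for complex curvature spheres, of Pinkall's
description of the cyclides of Dupin \cite{Pinkall}. Lorentz-invariant envelopes
are familiar as auxiliary-field Lagrangians \cite{Rocek}, and Kuzenko and Ruhl
\cite{KR} recently built such models from Born--Infeld theory. What is new here
is that the existence of effective metrics forces the envelope structure.

We use Cartesian coordinates, signature $(+,-,-,-)$ and $c=1$. Scalar products
are extended bilinearly to complex vectors. The Lagrangian is real analytic,
although Sec.~\ref{sec:one} needs only three continuous derivatives. If it also
depends on position, the results apply at each point.

\section{Field equations}

Collect the field strengths and the excitations in the two-forms $F=(\bE,\bB)$
and $G=(-\mathbf H,\mathbf D)$. The source-free Maxwell equations say that both
are closed. The exterior product gives the six-dimensional space of fields a
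scalar product of signature $(3,3)$,
\begin{equation}
\ip F{F'}=\bE\cdot\bB'+\bB\cdot\bE' .
\end{equation}
A local, non-dispersive and lossless medium is described by a function $L(F)$ on
a connected open set of fields, with
\begin{equation}
dL=\mathbf D\cdot d\bE-\mathbf H\cdot d\bB=\ip G{dF}.
\end{equation}
Here and below $d$ is the differential in field space. The response to small
perturbations is the operator $\kappa=\partial G/\partial F$. It is self-adjoint,
because $\ip f{\kappa f'}=d^2L(f,f')$. We write $C=d^3L$ for the symmetric tensor
of third derivatives, and
\begin{equation}
\cS=\tfrac12(\bE^2-\bB^2),\qquad \cP=\bE\cdot\bB=\tfrac12\ip FF .
\end{equation}
Constants, linear functions of $F$ and multiples of $\cP$ can be added to $L$
without changing the field equations. We call them trivial terms.

\section{Geometrical optics}\label{sec:optics}

Let the derivatives of $F$ jump by $f k_\nu$ across a wave front with normal
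$k_\nu$. The field equations give $f=k\wedge a$ for some covector $a$, and
\begin{equation}\label{pol}
\ip{k\wedge a'}{\kappa(k\wedge a)}=0\quad\text{for all }a'.
\end{equation}
This bilinear form in $a',a$ has $k$ in its left and right kernels. Its adjugate
is therefore $\mathcal F(k)k_\mu k_\nu$, where $\mathcal F$ is the quartic
Fresnel polynomial \cite{HO}. We call the medium \emph{unimetric} if, at every
$F$, $\mathcal F$ is a non-zero multiple of the square of a Lorentzian quadratic
form. We call it \emph{bimetric} if, at every $F$, $\mathcal F$ is a product of
two non-proportional Lorentzian forms. In both cases the rays are null geodesics
of these forms, evaluated on the external field \cite{DK}.

We use two published results on self-adjoint operators $\kappa$. First
\cite{FB}, there is a single Lorentzian cone if and only if
\begin{equation}\label{closure}
\kappa=\alpha+\beta J,\qquad \beta>0,\qquad J^2=-1 .
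\end{equation}
The self-adjoint operators with $J^2=-1$ are, up to sign, the Hodge operators of
Lorentzian metrics \cite{HO}. Second, by the main theorem of Ref.~\cite{Dahl},
if there are two distinct Lorentzian cones then $\kappa$ has an eigenvalue
$\lambda=\alpha+i\beta$ with $\beta>0$ and falls in one of two cases.
\begin{itemize}
\item[(D)] $\kappa$ is diagonalizable over $\C$. The eigenvalues
$\lambda,\bar\lambda$ are double, and there are two further simple eigenvalues.
\item[(N)] The only eigenvalues are $\lambda,\bar\lambda$, each with Jordan blocks
of sizes two and one.
\end{itemize}
Case (D) comprises Dahl's metaclasses I and IV, and (N) is his metaclass II. He
assumes $\kappa$ invertible. This can be arranged by adding a multiple of the
identity, which does not change Eq.~(\ref{pol}).

We also need the metrics of a perturbation of Eq.~(\ref{closure}),
\begin{equation}\label{pert}
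\ip f{\kappa f'}=\ip f{(\alpha+\beta J)f'}
+\sum_{i,j=1}^2M_{ij}\,\phi^i(f)\,\phi^j(f'),
\qquad \phi^i(f)=\tfrac12\phi^{i\mu\nu}f_{\mu\nu}.
\end{equation}
Let $g$ be the metric of $J$ with $\det g=-1$, and use it to move indices. Then
$\beta\ip f{Jf'}=-\frac12\zeta f_{\mu\nu}f'^{\mu\nu}$ with $\zeta=\pm\beta$. Put
$x^{i\nu}=k_\mu\phi^{i\mu\nu}$. For $k^2\ne0$ and $a,a'$ orthogonal to $k$, the
form in Eq.~(\ref{pol}) is
$-\zeta k^2\,a'\cdot a+M_{ij}(x^i\cdot a')(x^j\cdot a)$. Since
$\mathcal F\propto(k^2)^2$ for $M=0$, the identity $\det(1+AB)=\det(1+BA)$ gives
\begin{equation}\label{fresnel}
\mathcal F\propto\det{}_{2\times2}
\left(\zeta k^2\delta_i^j-M_{il}\,x^l\cdot x^j\right).
\end{equation}
This factorizes in two known situations.

(i) If the perturbation is a single product $\phi(f)\phi'(f')$, as in the
generalized Q-media of Ref.~\cite{LW}, then
$\mathcal F\propto k^2(\zeta k^2-x\cdot x')$. The metrics are
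\begin{equation}\label{metrics}
g_+^{\mu\nu}=g^{\mu\nu},\qquad
g_-^{\mu\nu}=g^{\mu\nu}-\frac{g_{\rho\sigma}}{2\zeta}
\left(\phi^{\mu\rho}\phi'^{\nu\sigma}+\phi^{\nu\rho}\phi'^{\mu\sigma}\right).
\end{equation}
Self-adjointness is not needed here. For $\mathbf D=\epsilon(\bE)\bE$ and
$\bB=\mu\mathbf H$, $g$ is Gordon's metric, $\zeta=\sqrt{\epsilon/\mu}$,
$\phi=\bE\cdot d\bE$ and $\phi'=d\epsilon$. Equation~(\ref{metrics}) then gives
the two metrics of Ref.~\cite{DK}, up to a conformal factor.

(ii) Suppose that $M$ is symmetric and $\phi^2(f)=\phi^1(Jf)$, as in
Ref.~\cite{VBL}. Then $x^1\cdot x^2$ and $x^1\cdot x^1-x^2\cdot x^2$ are constant
multiples of $k^2$. For invertible $M$ it follows that
$\mathcal F\propto\det(k^2M'-x^1\cdot x^1)$ with a real symmetric matrix $M'$.
Diagonalizing $M'$ gives two real quadratic factors. A singular $M$ falls under
(i).

\section{Analog gravity with one metric}\label{sec:one}

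We begin with a construction that serves for one metric and for two. Put
$\cT=\ker(\kappa-\lambda)$ with $\lambda=\alpha+i\beta$, on a region where one of
Eq.~(\ref{closure}), (D) or (N) holds throughout. The dimension of $\cT$ is three
in the first case and two in the others. Differentiating $(\kappa-\lambda)v=0$
along any vector $w$ gives
\begin{equation}\label{third}
C(w,v,v')=d\lambda(w)\ip v{v'},\qquad v,v'\in\cT .
\end{equation}
We claim that
\begin{equation}\label{dupin}
d\lambda|_{\cT}=0 .
\end{equation}
If $\kappa$ is diagonalizable, $\cT$ is non-degenerate. The symmetry of $C$ then
gives $d\lambda(w)v=d\lambda(v)w$ for $v,w\in\cT$, and Eq.~(\ref{dupin}) follows.

In case (N) the generalized eigenspace of $\lambda$ is non-degenerate, and
$\kappa-\lambda$ acts on it as $l\ip l\cdot$ with $l$ null. Complete $l$ to a
basis $l,m,r$ whose only non-zero products are $\ip mm=\ip lr=1$. Then $\cT$ is
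spanned by $l,m$. The derivative of the trace of $\kappa$ on the generalized
eigenspace is $3\,d\lambda(w)=C(w,m,m)+2C(w,l,r)$. For $w\in\cT$,
Eq.~(\ref{third}) gives $C(w,m,m)=d\lambda(w)$ and $C(r,w,l)=0$. This proves
Eq.~(\ref{dupin}) in case (N) too.

Now give $\R^{10}$, with elements $Z=(f;Z_1,Z_2,Z_3,Z_4)$, the scalar product of
signature $(5,5)$ defined by
\begin{equation}
(Z,Z)=\ip ff-2Z_1Z_2-2Z_3Z_4 .
\end{equation}
To each field value we attach
\begin{equation}
\begin{aligned}
P&=(F;\,1,\,\cP,\,0,\,L),\\
R&=(G;\,0,\,\ip FG-L,\,1,\,\tfrac12\ip GG),\\
\iota f&=(f;\,0,\,\ip Ff,\,0,\,\ip Gf).
\end{aligned}
\end{equation}
Direct substitution shows that $P$ and $R$ span a totally null plane $\Lambda$,
that $\iota$ is an isometry, and that
\begin{equation}\label{lift}
\Lambda^\perp=\Lambda\oplus\iota(\R^6),\qquad
dP=\iota\,dF,\qquad dR=\iota\,\kappa\,dF .
\end{equation}
The complex null vector $K=R-\lambda P$ has $K_3=1$ and obeys
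\begin{equation}\label{dK}
dK=\iota(\kappa-\lambda)dF-P\,d\lambda,\qquad (K,\bar K)=(dK,\bar K)=0 .
\end{equation}
By Eq.~(\ref{dupin}), the kernel of $dK$ is exactly $\cT$.

We call a subspace $V\subset\C^{10}$ \emph{admissible} if it is five-dimensional,
non-degenerate and orthogonal to $\bar V$. Then $\C^{10}=V\oplus\bar V$. The
operator $\cJ$ equal to $-i$ on $V$ and to $i$ on $\bar V$ is real and
self-adjoint, with $\cJ^2=-1$. The condition $K\in V$ implies
\begin{equation}\label{RJP}
R=(\alpha+\beta\cJ)P .
\end{equation}
To check non-degeneracy we will use the following \emph{Gram test}. Take $K$,
three vectors orthogonal to $K$ with invertible Gram matrix, and a vector $N$
with $(N,K)\ne0$. These five vectors have an invertible Gram matrix.

Let the medium be unimetric. Then $dK$ has rank three. Choose three components
$z=(z^1,z^2,z^3)$ of $K$ with independent differentials. Since
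$\cT\oplus\bar\cT=\C^6$, they are local complex coordinates on the space of real
fields, and $K$ is holomorphic in them. The function $(K(z),\overline{K(z')})$ is
holomorphic in $z$ and $\bar z'$ and vanishes for $z'=z$, so it vanishes
identically. The span $V$ of the values of $K$ is thus orthogonal to $\bar V$,
and $\dim V\le5$.

The space $V$ contains $K$, the non-degenerate space $dK(\bar\cT)$, and the
second derivatives of $K$. These satisfy $(d^2K,K)=-(dK,dK)\neq0$. By the Gram
test $V$ is admissible. It is locally constant, hence constant.
Equation~(\ref{RJP}) now gives
\begin{equation}\label{quadric}
(P,\cJ P)=0 .
\end{equation}
This equation has degree at most two in $L$. Its derivative with respect to $L$
is $-2(\cJ P)_3=-2/\beta$, so $L$ is a simple root.

Conversely, let $L(F)$ be a simple root of Eq.~(\ref{quadric}), for any constant
self-adjoint $\cJ$ with $\cJ^2=-1$. Denote by $e_1,\dots,e_4$ the unit vectors of
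the last four slots. The vector $\cJ P$ is orthogonal to $P$ and to $dP$, so
$\cJ P=t_1P+t_2R+t_3e_4$. It is null, which gives $t_2t_3=0$, and $t_2\neq0$
because the root is simple. Hence Eq.~(\ref{RJP}) holds, with $\beta>0$ after a
possible change of sign of $\cJ$. The plane $\Lambda$ is then invariant under
$\cJ$. So $\cJ$ induces on $\Lambda^\perp/\Lambda\cong\R^6$ a self-adjoint $J$
with $J^2=-1$. Differentiating Eq.~(\ref{RJP}) modulo $\Lambda$ gives
$\kappa=\alpha+\beta J$, and the medium is unimetric.

To make Eq.~(\ref{quadric}) explicit, shift any chosen field value to $F=0$. By
dropping trivial terms, changing coordinates linearly and multiplying $L$ by a
constant, we arrange
\begin{equation}\label{norm}
L=\cS+O(F^3).
\end{equation}
At $F=0$ we then have $P=e_1$, $R=e_3$ and $J(\bE,\bB)=(-\bB,\bE)$. Therefore
$\cJ e_1=e_3$ and $\cJ e_3=-e_1$. Also
$\cJ f=Jf+\ip ufe_1+\ip{u'}fe_3$ for some constant two-forms $u,u'$, and
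$\cJ^2f=-f$ gives $u'=Ju$. Self-adjointness leaves three further constants:
\begin{equation}
\begin{aligned}
(Z,\cJ Z)={}&\ip f{Jf}-2Z_1Z_4+2Z_2Z_3-2Z_2\ip uf-2Z_4\ip{Ju}f\\
&+j_1Z_2^2+2j_2Z_2Z_4+j_3Z_4^2 .
\end{aligned}
\end{equation}
From this form one reads $\cJ e_2=(-u;-j_1,0,-j_2,-1)$ and
$\cJ e_4=(-Ju;-j_2,1,-j_3,0)$. What remains of $\cJ^2=-1$ is that these two
vectors be null and mutually orthogonal:
\begin{equation}
2j_2=\ip uu,\qquad j_3-j_1=\ip u{Ju}.
\end{equation}
Put $\bF=\bE+i\bB$ and form $\bu\in\C^3$ from $u$ in the same way. Then
$\ip uF=\im(\bu\cdot\bF)$ and $\ip{Ju}F=\re(\bu\cdot\bF)$. With
$\gamma=(j_1+j_3)/2$, Eq.~(\ref{quadric}) becomes
\begin{equation}\label{master}
2L=\re\left[\bF^2-2\psi\,\bu\cdot\bF+\tfrac12\psi^2\bu^2\right]+\gamma|\psi|^2,
\qquad \psi=L-i\,\bE\cdot\bB .
\end{equation}
We have proved the following.

\begin{theorem}\label{one}
A medium is unimetric if and only if $L$ is a simple root of
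Eq.~(\ref{quadric}) for a constant self-adjoint $\cJ$ with $\cJ^2=-1$. In the
normalization (\ref{norm}), the unimetric media are exactly the solutions of
Eq.~(\ref{master}), with arbitrary constants $\bu\in\C^3$ and $\gamma\in\R$.
\end{theorem}

The whole non-linear response is thus fixed by seven real numbers. The values of
$L$, $G$ and $\kappa$ at one field add $1+6+11$ more, for a total of 25.

The cubic part of $L$ is $-\frac12\re(\bar\bF^2\,\bu\cdot\bF)$. So the
second-order susceptibility vanishes at $F=0$ if and only if $\bu=0$, and then
\begin{equation}
L=\frac1\gamma\left(1-\sqrt{1-2\gamma\cS-\gamma^2\cP^2}\right).
\end{equation}
This is the Born--Infeld Lagrangian, with Maxwell's as the case $\gamma=0$.
Lorentz invariance, with respect to some constant metric, is here a consequence
of the absence of birefringence.

Born--Infeld theory about a constant bias field gives examples with $\bu\neq0$.
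Another is $\bu=i\mathbf v$ with $\mathbf v$ real and $\gamma=\mathbf v^2/2$:
\begin{equation}
L=\frac{|\bE-(\bE\cdot\bB)\mathbf v|^2-\bB^2}{2(1-\mathbf v\cdot\bB)} .
\end{equation}
Such Lagrangians are known from D-branes and noncommutative electrodynamics
\cite{SW,Yang}. The content of Theorem~\ref{one} is that the list is complete.

\section{Analog gravity with two metrics}\label{sec:two}

Let $L_s$ be an analytic family of unimetric Lagrangians, with operators $\cJ_s$
and vectors $P_s,R_s$. It depends on one or two real parameters $s^i$, and we
write $\partial_i=\partial/\partial s^i$. We call $L$ an \emph{envelope} of the
family if there is a submersion $s(F)$ such that
\begin{equation}\label{env}
L(F)=L_s(F),\qquad \partial_iL_s(F)=0\qquad\text{at }s=s(F).
\end{equation}
The parameters thus act as auxiliary fields. Differentiating these relations
gives
\begin{equation}\label{hess}
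d^2L=d^2L_s-(\partial_i\partial_jL_s)\,ds^i\,ds^j ,
\end{equation}
which has the form (\ref{pert}).

An envelope is of \emph{type A} if there is one parameter. No condition is placed
on the family. By (i) of Sec.~\ref{sec:optics} the Fresnel polynomial factorizes.
The ordinary metric $g_+$ is the metric of $L_s$. The extraordinary metric is
given by Eq.~(\ref{metrics}) with $\phi=ds$ and $\phi'=-(\partial_s^2L_s)\,ds$.

An envelope is of \emph{type B} if there are two parameters and non-zero vectors
$Y_s\in\R^{10}$ such that
\begin{gather}
(Z,\partial_i\cJ_s\,Z)=0\quad\text{for all $Z$ orthogonal to $Y_s$ and $\cJ_sY_s$},
\label{B1}\\
(P_s,Y_s)=(P_s,\cJ_sY_s)=0\quad\text{at }s=s(F). \label{B2}
\end{gather}
Equation~(\ref{B1}) involves only the two variables $s^i$, and Eq.~(\ref{B2})
serves to determine $s(F)$. Together they imply $\partial_iL_s=0$, as one sees by
differentiating Eq.~(\ref{quadric}).

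By Eq.~(\ref{B2}), $Y_s$ lies in $\Lambda^\perp$, so $Y_s=\iota f_Y$ modulo
$\Lambda$. The forms $\ip{f_Y}\cdot$ and $\ip{Jf_Y}\cdot$ vanish on the level sets
of $s$. If $f_Y\ne0$ they are independent and span the same plane as $ds^1,ds^2$,
which is therefore $J$-invariant. The equality $f_Y=0$ fixes $\Lambda$ and so
occurs at most once on each level set. The invariance extends to such points by
continuity. By (ii) of Sec.~\ref{sec:optics} the Fresnel polynomial again
factorizes.

The rest of this section shows that there are no other bimetric media.

\subsection*{Reduction to a problem in geometry}

Let $L$ be bimetric. Case (D) holds on an open set of fields. Near each point of
an open dense set, one of (D) and (N) therefore holds throughout, and $\lambda$
and $\cT$ are analytic.

It is enough to find a submersion $s(F)$ and admissible spaces $V_s$, analytic in
$s$, with $K(F)\in V_{s(F)}$. Indeed, Eq.~(\ref{RJP}) then makes $L(F)$ a simple
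root of Eq.~(\ref{quadric}) for $\cJ_{s(F)}$. This root extends to a unimetric
family $L_s$. At $s=s(F)$ both $R$ and $R_s$ lie in the span of $P$ and
$\cJ_sP$, and they have the same components $Z_1=0$, $Z_3=1$. Hence $G=G_s$, which
gives Eq.~(\ref{env}).

Define the quadratic forms
\begin{equation}
h=(dK,dK)=\ip{dF}{(\kappa-\lambda)^2dF},\qquad
q=(dK,d\bar K)=\ip{dF}{(\kappa-\lambda)(\kappa-\bar\lambda)dF}.
\end{equation}
The rank of $h$ is four in case (D) and three in case (N). The form $q$ is real,
has rank two, and its kernel is $\cD=\cT\oplus\bar\cT$. Moreover
\begin{equation}
q=\sigma\tau
\end{equation}
with independent \emph{real} one-forms $\sigma,\tau$. In case (D) this holds
because $\cD^\perp$ has signature $(1,1)$ and
$(\kappa-\lambda)(\kappa-\bar\lambda)$ has positive determinant on it. In case
(N) it follows from $q=(\lambda-\bar\lambda)(\varphi^2-\bar\varphi^2)$, where
$\varphi=\ip l\cdot$.

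We extend all these objects holomorphically to a small connected neighborhood
$\cM\subset\C^6$ of a real field. A bar denotes the extension of the conjugate
object. The identities above and the Jordan structure of $\kappa$ persist on
$\cM$. The image $X=K(\cM)$ is a four-dimensional manifold, and the fibers of $K$
are connected surfaces tangent to $\cT$. In particular $\cT$ and $\bar\cT$ are
integrable.

Fix a fiber $S$. Along it the vector $K$, the tangent space $T$ of $X$, and the
five-dimensional space $\cN=(T+\C K)^\perp$ are constant. Each $\eta\in\cN$
defines a second fundamental form $\II_\eta=-(\eta,d^2K)$ on $T$. For $y\in S$,
the map $dK_y$ identifies $\C^6/\cT$ with $T$. This lets us regard $h$, $q_y$,
$\sigma_y$ and $\tau_y$ as forms on the fixed space $T$. By Eq.~(\ref{dK}) both
$K$ and $\bar K(y)$ lie in $\cN$, and
\begin{equation}
\II_K=h,\qquad \II_{\bar K(y)}=q_y=\sigma_y\tau_y .
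\end{equation}
The kernel of $q_y$ is the plane $\Pi_y=dK_y(\bar\cT)$. From the definitions,
\begin{equation}\label{rank}
\operatorname{rank}(q_y+th)=4-\dim\ker(\kappa-\nu),\qquad
\nu=\frac{\bar\lambda+t\lambda}{1+t},
\end{equation}
and the rank is four for $t=-1$. So the rank is at most two only for $t=0$. In
case (D) the rank three also occurs.

We first show that $\bar K(S)$ spans only four dimensions. The scalar product on
$\cN/\C K$ has the same rank as $h$. Its null vectors therefore form an
irreducible quadric surface $Q$ in $\mathbb P(\cN/\C K)$. Let $\mathcal Z$ be the
Zariski closure of $\bar K(S)$ in $\mathbb P(\cN)$. It is irreducible, and its
points are null vectors $\eta$ with $\operatorname{rank}\II_\eta\le2$. In
particular it does not contain $K$, so projection from $K$ is a finite map
$\mathcal Z\to Q$.

By the conjugate of Eq.~(\ref{dK}), $\bar K(S)$ projects onto an open piece of
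$Q$. By Eq.~(\ref{rank}), each point of that piece has only one preimage in
$\mathcal Z$. The projection thus has degree one, and $\mathcal Z$ is a surface
of the same degree as $Q$, namely two. An irreducible surface of degree two lies
in a projective three-space \cite{Harris}. Hence $\bar K(S)$ spans a
four-dimensional space $\bar U$, and
\begin{equation}\label{split}
\cN=\C K\oplus\bar U .
\end{equation}

The same holds with $K$ and $\bar K$ exchanged. So $K$ maps the fiber of $\bar K$
through $y$ into a three-dimensional affine space. The image is a surface with
tangent plane $\Pi_y$, and its second derivatives span at most one direction
modulo $\Pi_y$. All the forms $\II_\eta$ are therefore proportional on $\Pi_y$.
Since $h$ does not vanish on $\Pi_y$,
\begin{equation}\label{key}
\sigma_{y'}\tau_{y'}\big|_{\Pi_y}\ \text{ is a multiple of }\ h\big|_{\Pi_y}
\qquad\text{for all }y,y'\in S .
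\end{equation}

For vector fields $v$ in $\cT$ and $u$ in $\bar\cT$ we have
$\partial_v\partial_uK=\partial_{[v,u]}K$. Thus $\Pi_y$ is constant along the
fibers exactly when $\cD$ is integrable. We treat the two possibilities in turn.

\subsection*{Non-integrable case}

After removing a nowhere dense set of fields, we may assume that $\Pi_y$ varies
along every fiber. The planes $\Pi_y$ of a fiber then span at least three
dimensions. Consequently, if every $\sigma_{y'}$ annihilates every $\Pi_y$, the
direction of $\sigma_y$ is constant on $S$. The same is true of $\tau$. Suppose
that neither direction is constant on $S$.

In case (D), $\Pi_y$ is spanned by two $h$-null vectors $u_1(y),u_2(y)$. By
Eq.~(\ref{key}), $\sigma_{y'}(u_j(y))\,\tau_{y'}(u_j(y))=0$ on $S\times S$. For
each $j$ one factor vanishes identically. It cannot be the same factor for both,
so we may take
\begin{equation}
\sigma_{y'}(u_1(y))=0=\tau_{y'}(u_2(y)).
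\end{equation}
Let $T_j$ be the span of the vectors $u_j(y)$, $y\in S$. Since the directions of
$\sigma$ and $\tau$ vary, $\dim T_j\le2$. If $T_1$ were a line, it would lie in
every $\Pi_{y'}$, and every $\tau_{y'}$ would annihilate both $u_1$ and $u_2$. The
same reasoning applies to $T_2$, so both are planes.

The forms $h$ and $q_y$ vanish on each of these planes. A non-zero vector of
$T_1\cap T_2$ would be $h$-null and lie in every $\Pi_y$, which would make $T_1$
or $T_2$ a line. Hence $T=T_1\oplus T_2$. Every form $q_y+th$ is then block
off-diagonal and has even rank. This contradicts Eq.~(\ref{rank}).

In case (N), $h|_{\Pi_y}$ has rank one, with kernel spanned by
$u(y)=dK_y(\bar l)$. By Eq.~(\ref{key}), $q_{y'}(u(y),w)=0$ for all $w\in\Pi_y$.
Taking $w=u(y)$, we may assume that $\sigma_{y'}(u(y))$ vanishes identically.
Then $\tau_{y'}(u(y))\,\sigma_{y'}(w)=0$. The second factor does not vanish
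identically, so the first does. Thus $u(y)$ is an $h$-null vector of every
$\Pi_{y'}$, and its direction is constant. So is the direction of
$h(u,\cdot)\propto\bar\varphi$.

On each fiber, therefore, one of the forms $\theta=\sigma,\tau,\bar\varphi$ has
constant direction, the last being allowed only in case (N). This means that
$\theta\wedge i_vd\theta=0$ for $v\in\cT$. These are three analytic conditions,
so one of them holds on all of $\cM$. If it holds for $\bar\varphi$, then
$d\bar\varphi(\cT,\bar\cT)=0$, and by conjugation $d\varphi(\cT,\bar\cT)=0$. That
would make $\cD=\ker\varphi\cap\ker\bar\varphi$ integrable. So we may assume that
it holds for $\sigma$.

Since $\sigma$ is real, the condition holds for $v\in\bar\cT$ as well. On the
five-dimensional space $\ker\sigma$, the two-form $d\sigma$ then has the
four-dimensional space $\cD$ in its kernel, and so it vanishes. By the Frobenius
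theorem $\sigma\propto ds$ for a real function $s(F)$.

Let $\cM_s$ be a level set, $X_s=K(\cM_s)$ its three-dimensional image, and
$T'\subset T$ the tangent space of $X_s$. The form $q$ vanishes on $\cM_s$. We
check that $h$ is non-degenerate on $T'$. At a real field, the three-dimensional
space $A=(\kappa-\lambda)\ker\sigma$ is orthogonal to $\bar A$, so
$A^\perp=\bar A$. The radical of $A$ is
$(A+\bar A)^\perp=(\ker\sigma+\kappa\ker\sigma)^\perp$. If this were non-zero, it
would be spanned by a real null eigenvector of $\kappa$. But any real eigenvalue
of $\kappa$ is simple, and the eigenvector of a simple eigenvalue is not null.

Next consider the second fundamental forms $\II'$ of $X_s$. They are labeled by
the six-dimensional space $\cN'=(T'+\C K)^\perp$. They vanish for labels in
$\bar U$, because $q_y|_{T'}=0$. Let $\xi$ be a vector field tangent to $\cM_s$ and
transverse to $\cD$, and put $\eta=\partial_\xi\bar K$. Then $\eta\in\cN'$ but
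$\eta\notin\cN$, so Eq.~(\ref{split}) gives
$\cN'=\C K\oplus\bar U\oplus\C\eta(y)$ for each $y\in S$. For $u$ in $\bar\cT$ and
$w$ tangent to $\cM_s$,
\begin{equation}
\II'_\eta(u,w)=(\partial_u\partial_\xi\bar K,\partial_wK)=q([u,\xi],w)=0 .
\end{equation}
So the space of forms $\II'$ is spanned by $h$ and a form whose kernel contains
$\Pi_y$. If this space had dimension two, two different planes $\Pi_y$ would give
two forms of rank one spanning it. Then $h|_{T'}$ would be degenerate. Hence every
form $\II'$ is a multiple of $h$.

In coordinates on $X_s$ this says that $\partial_a\partial_bK=h_{ab}N$ modulo
$T'+\C K$, where $(N,K)=-1$. Put $V_s=\C K+T'+\C N$. The symmetry of third
derivatives gives $h_{ab}\partial_cN=h_{cb}\partial_aN$ modulo $V_s$. Since $h$ has
rank three, $\partial_cN\in V_s$, and $V_s$ is constant on $X_s$. It is
non-degenerate by the Gram test. It is orthogonal to all values of $\bar K$ on
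$\cM_s$, by Eq.~(\ref{dK}) and the vanishing of $q$. For real $s$ it is therefore
admissible, and $L$ is an envelope of type A.

\subsection*{Integrable case}

Let $s=(s^1,s^2)$ be real first integrals of $\cD$. Let $z=(z^1,z^2)$ be two
components of $K$ that are independent on the leaves. Then $(s,z,\bar z)$ are
coordinates on $\cM$, with $K=K(s,z)$ and $\bar K=\bar K(s,\bar z)$. We showed
above that the span $U_s$ of the vectors $K(s,z)$ at fixed $s$ has dimension
four. Since $z$ and $\bar z$ are independent on $\cM$, Eq.~(\ref{dK}) gives
\begin{equation}\label{UU}
U_s\perp\bar U_s,\qquad \partial_iU_s\perp\bar U_s .
\end{equation}

We enlarge $U_s$ to an admissible space, working along a real transversal to the
leaves. The space $U_s$ is spanned by $K$, by $dK(\bar\cT)$, and by a second
derivative $N$ with $(N,K)\ne0$. Choose $w$ such that $\bar\cT\oplus\C w$ is
non-degenerate and orthogonal to its conjugate. In case (N) take $w=\bar r$. In
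case (D) take $w=w_1+iw_2$, where $w_1,w_2$ is a real null basis of $\cD^\perp$.
Put $W=\iota w+t\bar K$, with $t$ fixed by $(W,\bar N)=0$. Then $W$ is orthogonal
to $\bar U_s$ and to $\bar W$. By the Gram test $V_s=U_s+\C W$ is admissible, so
$L$ is a two-parameter envelope.

The orthogonal complement of $U_s\oplus\bar U_s$ is a real plane invariant under
$\cJ_s$. It is spanned by some $Y_s$ and $\cJ_sY_s$. Equation~(\ref{B2}) holds
because $P\propto K-\bar K$. For a section $Z$ of $U_s$, differentiating
$\cJ_sZ=-iZ$ gives
\begin{equation}
(Z',\partial_i\cJ_s\,Z)=-\big((\cJ_s+i)Z',\partial_iZ\big).
\end{equation}
This vanishes for $Z'\in U_s$, and by Eq.~(\ref{UU}) also for $Z'\in\bar U_s$.
With its conjugate it gives Eq.~(\ref{B1}). We have proved the following.

\begin{theorem}\label{two}
Near each point of an open dense set of fields, a bimetric medium is an envelope
of unimetric media. The envelope is of type A if $\cD$ is not integrable, and of
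type B if it is. Conversely, the Fresnel polynomial of every envelope of type A or
B is a product of two real quadratic forms. The envelope is bimetric wherever
these are Lorentzian and not proportional.
\end{theorem}

Type A is specified by an arbitrary curve in the 25-dimensional family of
Theorem~\ref{one}, that is, by 24 functions of one variable.

Explicit media with integrable $\cD$ are the envelopes of
\begin{equation}
L_z=\re\left[\tfrac12z\,\bF^2+\mathbf p(z)\cdot\bF\right]+b(z,\bar z),
\qquad \re z>0,
\end{equation}
with $\mathbf p$ holomorphic and $b$ an arbitrary real function. The level sets
$\frac12\bF^2+\mathbf p'(z)\cdot\bF+2\partial_zb=0$ are complex surfaces, so (ii)
of Sec.~\ref{sec:optics} applies. The choice $\mathbf p=0$ gives the
Lorentz-invariant Lagrangians with non-degenerate Hessian in $\cS,\cP$.

\section{Waves and particular media}

In a medium of type A the ordinary wave does not steepen. Its polarization
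$f=k\wedge a$ satisfies $k^2=k\cdot a=0$ and $ds(f)=0$. Thus
$\ip ff=\ip f{Jf}=0$, and $f=v+\bar v$ with $v$ a null eigenvector of $J$.
Equation~(\ref{third}), applied to $L_s$, gives $d^3L_s(f,f,f)=0$. The difference
$L-L_s$ has a double zero on the level set of $s$, and $f$ is tangent to that set.
Hence $C(f,f,f)=0$.

Now vary Eq.~(\ref{pol}) along $f$ and set $a'=a$. Wherever the ordinary phase
speed is a simple root, its derivative along $f$ is proportional to $C(f,f,f)$,
and so it vanishes. The wave is exceptional in the sense of Ref.~\cite{Boillat}.
By Theorem~\ref{two}, a bimetric medium in which neither wave is exceptional must
be of type B.

\subsection*{Dielectrics}

Take $L=\Phi(\bE)-\bB^2/2\mu$, with constant $\mu>0$ and a positive definite
permittivity tensor $\varepsilon=d^2\Phi$. Then $\kappa$ is diagonalizable, with
eigenvalues $\pm i\sqrt{\varepsilon_j/\mu}$. By Sec.~\ref{sec:optics}, the medium
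is bimetric exactly when $\varepsilon$ has everywhere a double eigenvalue
$\epsilon$ and a simple one.

Put $\mathbf p=\mathbf D-\epsilon\bE$ and
$b=\Phi-\frac12\epsilon\bE^2-\mathbf p\cdot\bE$. Then
\begin{equation}
d\mathbf p=(\varepsilon-\epsilon)\,d\bE-\bE\,d\epsilon,\qquad
db=-\tfrac12\bE^2d\epsilon-\bE\cdot d\mathbf p .
\end{equation}
By Eq.~(\ref{dupin}), $d\epsilon$ vanishes on the eigenplane. The map
$\bE\mapsto(\epsilon,\mathbf p,b)$ therefore has rank one and traces out a curve.
Locally, all bimetric dielectrics are thus given by
\begin{equation}
\mathbf D=\epsilon(s)\bE+\mathbf p(s),\qquad
\tfrac12\epsilon'(s)\bE^2+\mathbf p'(s)\cdot\bE+b'(s)=0 .
\end{equation}
These are envelopes of type A, with optic axis along $\epsilon'\bE+\mathbf p'$.
The lossless media of Ref.~\cite{DK} are those with $\mathbf p=0$.

\subsection*{Rotational symmetry}

Let $L$ be isotropic. Rotations act on
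$\C^{10}=(\C^3\otimes\C^2)\oplus\C^4$ through the factor $\C^3$ of the field slot,
and $K$ is equivariant.

If the medium is unimetric, $\cJ$ commutes with rotations and is block diagonal.
Its field block is $J_n(\bE,\bB)=(-\bB/n,n\bE)$ for some real $n\ne0$. By
Eq.~(\ref{quadric}),
\begin{equation}\label{isoone}
L=\ell(\cS_n,\cP),\qquad \cS_n=\tfrac12\left(n\bE^2-\bB^2/n\right),
\end{equation}
where $\ell(\cS,\cP)$ is a Lorentz-invariant unimetric Lagrangian. Up to scale and
trivial terms, $\ell$ is of Maxwell, Born--Infeld, reverse Born--Infeld or
Pleba\'nski form \cite{RT}.

Now let the medium be bimetric. Rotations permute the level sets of $s$. Since
$\mathfrak{so}(3)$ has no two-dimensional subalgebra, the stabilizer of a level
set is $\mathfrak{so}(3)$ or $\mathfrak{so}(2)$, and the latter needs two
parameters. If $\cD$ is not integrable, every $V_s$ is therefore invariant, and
every $L_s$ has the form (\ref{isoone}).

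Suppose that $\cD$ is integrable. The Hermitian form $\ip f{\bar f'}$ induces a
form of signature $(1,1)$ on $\C^2$. Below, $w$ and $w_\pm$ denote null vectors of
this form. Each is orthogonal only to its own multiples.

If every leaf is invariant, $U_s$ is the sum of a space $\C^3\otimes w$ and a line
in $\C^4$. By Eq.~(\ref{UU}) the direction of $w$ is constant. Since
$U_s\cap\bar U_s=0$, it is not real, so $\C^3\otimes w$ is an eigenspace of some
fixed $J_n$. The Lorentz group of the metric of $J_n$, acting on the field slot,
preserves each $U_s$. On a leaf, $K$ fills an open piece of the null quadric of
$U_s$. Transformations near the identity therefore take values of $K$ to values
of $K$, and leave the last four components unchanged. So $L$ is invariant under
them, and is a function of $\cS_n$ and $\cP$.

Otherwise rotations act locally transitively on the generic leaves. Let
$\hat{\mathbf a}$ be the axis that stabilizes a leaf. Split
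$U=U_+\oplus U_0\oplus U_-$ by helicity about this axis, and let $\mathbf m_\pm$
be the circular polarization vectors. By Eq.~(\ref{UU}), $U_\pm$ is either zero
or spanned by $\mathbf m_\pm\otimes w_\pm$. At least one of them is non-zero,
because the leaf has dimension four.

Equation~(\ref{UU}) also gives $\rho U\perp\bar U$ for each generator $\rho$ of
rotations. A transverse generator sends $\mathbf m_\pm\otimes w_\pm$ to a non-zero
multiple of $\hat{\mathbf a}\otimes w_\pm$. So if $U_\pm\neq0$, the field
components of $U_0$ are multiples of $\hat{\mathbf a}\otimes w_\pm$.

Unless $w_+$ and $w_-$ are both present and independent, all field components of
$U$ then lie in a single space $\C^3\otimes w$. That would give
$(\rho K,\rho'\bar K)=0$ for all generators, and hence $q=0$, which is false. So
$w_\pm$ are independent. It follows that $U_0$ is a plane in $\C^4$, the same for
all leaves, and that $U\oplus\bar U$ consists of $\C^4$ and the fields transverse
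to $\hat{\mathbf a}$.

In particular $\hat{\mathbf a}$ is parallel to $\bE\times\bB$. On transverse
fields $\cJ$ commutes with rotations about $\hat{\mathbf a}$ and has square $-1$.
This forces
\begin{equation}\label{transv}
\ip F{\cJ F}=c_1\bE^2-c_2\bB^2+2\chi\,\hat{\mathbf a}\cdot(\bE\times\bB),
\qquad c_1c_2+\chi^2=1 ,
\end{equation}
with constant coefficients. Equation~(\ref{quadric}) is then the equation for
some $\ell$, with $2\cS$ replaced by this expression.

Conversely, extend Eq.~(\ref{transv}) to longitudinal fields by $J_1$. For
transverse $F$ the resulting form is stationary under variations of
$\hat{\mathbf a}$. This is Eq.~(\ref{B1}) with a longitudinal $Y$, so the medium
is of type B. We have proved the following.

\begin{theorem}\label{iso}
Near each point of an open dense set of fields, an isotropic bimetric medium has
one of the following forms, where $\ell$ and $\ell_s$ are Lorentz-invariant
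unimetric Lagrangians:
\begin{itemize}
\item[(a)] the envelope of a one-parameter family $\ell_s(\cS_{n(s)},\cP)$;
\item[(b)] an arbitrary function of $\cS_n$ and $\cP$, with $n$ constant;
\item[(c)] $\ell\big(\frac12(c_1\bE^2-c_2\bB^2)+\chi|\bE\times\bB|,\,\cP\big)$,
with constants $\chi\neq0$ and $c_1c_2=1-\chi^2$.
\end{itemize}
Conversely, the Fresnel polynomial of each of these media is a product of two
real quadratic forms.
\end{theorem}

Class (a) contains the lossless media of Ref.~\cite{DK}, and class (b) contains
relativistic non-linear electrodynamics. Class (c) is defined for
$\bE\times\bB\neq0$ and has finitely many parameters. Up to a constant factor,
its simplest member is $L=\frac12(\bE^2-\bB^2)+\chi|\bE\times\bB|$.

\section{Conclusion}

We asked which non-linear constitutive laws give light an effective geometry at
every field value. With one metric, the non-linear response is fixed by seven
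constants through Eq.~(\ref{master}). With two metrics, the medium is a unimetric
one whose constants adjust to the field through one or two auxiliary variables.
Any curve of unimetric media may be used in the first case, and
Eq.~(\ref{metrics}) then supplies both geometries. This gives a rule for
designing optical analog models with anisotropic or magnetoelectric response.

The classification has three limitations. It concerns lossless media described by
a Lagrangian $L(F)$; for other laws Eq.~(\ref{metrics}) gives only a sufficient
condition. The bimetric statements are local and hold on an open dense set.
Finally, we have integrated the type B system (\ref{B1}) completely only for
isotropic media. Its general solution in closed form remains open.

\end{document}
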